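\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand\Pr{{\mathop{\mathbb P{}}\nolimits}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cO{{\mathcal O}}

\begin{document}
\title{A classification of the percolation thresholds given by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Harris--Kesten Theorem was the first of many results in which duality
identifies the critical probability of a two-dimensional lattice exactly.
We determine the set of all values that can arise in this way. A number
$\alpha\in(0,1)$ is the critical probability for site percolation on a
lattice solved by duality if and only if $\alpha/(1-\alpha)$ is an algebraic
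unit with no other positive conjugate. If $\alpha\ge(\sqrt5-1)/2$, the
lattice may be taken to be planar.
\end{abstract}

\section{Introduction}

We begin with the few notions from percolation theory that we shall need;
see Kesten~\cite{Kbook} or Grimmett~\cite{Grimmett} for background.
By a {\em lattice} we mean a connected, locally finite graph $G$ on which
$\Z^2$ acts freely by automorphisms, with finitely many orbits of vertices.
A lattice is {\em planar} if it has a periodic drawing in the plane without
crossings. In {\em site percolation} the vertices, or {\em sites}, are
{\em open} independently with probability $p$, and we write $\Pr_p$ for the
resulting measure. The {\em critical probability} is
\[
 p_c(G)=\inf\{p:\Pr_p(\hbox{there is an infinite connected set of open sites})>0\}.
\]
Bond percolation on a graph is site percolation on its line graph, so it is
included as a special case.

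One of the oldest problems in the subject is to find critical probabilities
exactly. Harris~\cite{Harris} and Kesten~\cite{Kesten} proved that the value
for bond percolation on $\Z^2$ is $1/2$; Bollob\'as and Riordan~\cite{BRshort}
gave a short proof. Sykes and Essam~\cite{SE} predicted the value
$2\sin(\pi/18)$ for bond percolation on the triangular lattice, and this was
confirmed by Wierman~\cite{W81}, who also solved the bow-tie
lattice~\cite{W84}. Scullard~\cite{Scullard} found lattices with site
thresholds $1/\sqrt2$ and $(\sqrt5-1)/2$. His work, with that of Chayes and
Lei~\cite{CL}, Ziff~\cite{Ziff} and Ziff and Scullard~\cite{ZS}, led to a
criterion covering infinitely many lattices, which was proved in special
cases by Wierman and Ziff~\cite{WZ} and in general by Bollob\'as and
Riordan~\cite{BRpoly}.

In each of these results, duality identifies the critical probability as the
root of an equation
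\begin{equation}\label{dual}
 \Pr_p(\cA)+\Pr_p(\cB)=1,
\end{equation}
where $\cA$ and $\cB$ are increasing events that depend on finitely many
sites and are neither impossible nor certain. We call any such equation a
{\em duality equation}. For the Harris--Kesten Theorem, both events may be
taken to be the crossing of an $n+1$ by $n$ rectangle. For the star-triangle
transformation and the Scullard--Ziff criterion, $\cA$ is the event that all
three corners of a cell are joined, and $\cB$ the event that some two are.
The vanishing of a `critical polynomial' of Scullard and Jacobsen~\cite{SJ}
is also a duality equation: here $\cA$ and $\cB$ are the events that an open
cluster wraps around a torus in two independent directions, and in at least
one.

How far can this method go? For example, could it produce a lattice with
critical probability $1/3$, or $1/\sqrt3$, or $(1+\sqrt{13})/6$? Our aim is
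to answer every question of this kind. Recall that an {\em algebraic unit}
is an algebraic integer whose reciprocal is also an algebraic integer. Call
$\alpha\in(0,1)$ {\em admissible} if $\alpha/(1-\alpha)$ is an algebraic unit
and none of its other Galois conjugates is a positive real number.

We shall use two standard families of solvable lattices, defined precisely
in Section~\ref{sec_dual}. A lattice of {\em square type} is obtained by
substituting finite networks for the edges of $\Z^2$; its edges may cross. A
lattice of {\em triangle type} is a planar lattice obtained by placing a
finite cell in alternate faces of the triangular lattice.

\begin{theorem}\label{th_main}
For $0<\alpha<1$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\alpha$ is the root of a duality equation.
\item[(ii)] $\alpha$ is admissible.
\item[(iii)] $\alpha=p_c(G)$ for some lattice $G$ of square type.
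\end{enumerate}
\end{theorem}

\begin{theorem}\label{th_planar}
The critical probabilities of the lattices of triangle type are precisely
$1/2$ and the admissible numbers $\alpha\ge(\sqrt5-1)/2$. In particular,
each of these is the critical probability for site percolation on a planar
lattice.
\end{theorem}

Thus the answers to the three questions above are no, no and yes. The form
of Theorem~\ref{th_main} is reminiscent of Lind's description~\cite{Lind} of
the entropies of shifts of finite type: there are two simple arithmetic
obstructions, and the work lies in showing that there are no others. We
stress that the theorem says nothing about lattices that duality does not
solve, and that the lattices we construct are for site percolation.

The key to the proof is Theorem~\ref{th_exact}: if $\alpha$ is admissible,
then {\em every} number in $\Z[\alpha]\cap[0,1]$ is exactly the probability
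of a connection across some finite planar network whose sites are open with
probability $\alpha$. The study of such networks goes back to Moore and
Shannon~\cite{MS}. Exact constructions for certain rational probabilities
were given by Wilhelm and Bruck~\cite{WB} and by Zhou, Loh and
Bruck~\cite{ZLB}; the former, in particular, obtained all dyadic rationals
when $\alpha=1/2$. In general it is easy to approximate a given probability,
but each improvement tends to make the error a more complicated algebraic
number, so there is no reason for the process to stop. We get around this by
combining two facts. First, there is a network that adds probabilities
exactly, so $d$ levels of it can add $2^d$ terms. Second, a suitably scaled
error of complexity $O(d)$ is a sum of only $O(d)$ connection probabilities.

Section~\ref{sec_prelim} lists the results that we use from percolation and
from number theory. In Section~\ref{sec_dual} we define the two families of
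lattices and prove the easy implications in Theorem~\ref{th_main}. The two
facts just mentioned are proved in Sections~\ref{sec_add} and~\ref{sec_sums},
and combined in Section~\ref{sec_exact}. We deduce Theorems~\ref{th_main}
and~\ref{th_planar} in Section~\ref{sec_lattices}, and end with some open
questions.

\section{Preliminaries}\label{sec_prelim}

We need two theorems stating that self-duality implies criticality. The
first is Kesten's extension~\cite{Kbook} of the Harris--Kesten Theorem; see
also~\cite[Section 11.9]{Grimmett}.

\begin{theorem}\label{th_K}
Let the edges of $\Z^2$ be open independently, horizontal edges with
probability $p_1$ and vertical edges with probability $p_2$, where
$0<p_1,p_2<1$. Then there is an infinite open cluster with positive
probability if and only if $p_1+p_2>1$.
\end{theorem}

The second is the basic case of the Scullard--Ziff criterion, as proved by
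Bollob\'as and Riordan; see~\cite[Example 1.2]{BRpoly}.

\begin{theorem}\label{th_BR}
Suppose that each upward-pointing face of the triangular lattice joins some
of its three corners together at random, independently and with the same
distribution in each face. Let $p_{\rm all}>0$ be the probability that all
three corners are joined, and $p_{\rm none}$ the probability that no two
are. Then there is an infinite cluster with positive probability if and only
if $p_{\rm all}>p_{\rm none}$.
\end{theorem}

We turn to number theory; the standard facts used here may be found in
Neukirch~\cite{Neukirch}. Let $\alpha\in(0,1)$ be algebraic of degree $n$.
Put $K=\Q(\alpha)\subset\R$ and $\Lambda=\Z[\alpha]$, and let $\cO$ be the
ring of algebraic integers of $K$. Apart from the identity, $K$ has $n-1$
embeddings in $\C$. Listing the real ones, and one from each conjugate pair
of the others, gives a map $z\mapsto\hat z$ from $K$ to a real vector space
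$V$ of dimension $n-1$. The map $\iota(z)=(z,\hat z)$ sends any $\Q$-basis of
$K$ to an $\R$-basis of $\R\times V$. It sends $\cO$, and hence every finitely
generated subgroup of $K$, to a discrete set.

Let $\Sigma$ be the following finite set of absolute values on $K$: the
functions $|\sigma(\cdot)|$, where $\sigma$ is an embedding other than the
identity, and one non-archimedean absolute value $|\cdot|_v$ from each
equivalence class with $|\alpha|_v>1$. As $\alpha\notin\Z$, this set is not
empty. We measure the complexity of $z\in K$ by
\[
 \|z\|=\max_{v\in\Sigma}|z|_v .
\]
Clearly, $\|y+z\|\le\|y\|+\|z\|$ and $\|yz\|\le\|y\|\,\|z\|$. Inequalities
between elements of $K$ always refer to their values as real numbers. Write
$\Lambda_B=\{z\in\Lambda:\|z\|\le B\}$.

\begin{lemma}\label{l_nt}
(a) For every $B>0$, the set $\Lambda_B$ lies in a finitely generated
subgroup of $\Lambda$, and has finitely many elements in each bounded
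interval.

(b) There is a $B_0>0$ such that every closed interval of length $B_0$ meets
$\Lambda_{B_0}$.

(c) If $\beta\in\Lambda$ is non-zero, then $\Lambda/\beta\Lambda$ is finite.
\end{lemma}

\begin{proof}
(a) If $z\in\Lambda$, then $|z|_v\le1$ for each non-archimedean $v$ not
represented in $\Sigma$. Choose an integer $m\ge1$ with $|m|_v\le1/B$ for
the non-archimedean $v\in\Sigma$. Then
$\Lambda_B\subset\Lambda\cap m^{-1}\cO$, a finitely generated group. The
image of this group under $\iota$ is discrete, which gives the second
statement.

(b) The image of $\Z+\Z\alpha+\cdots+\Z\alpha^{n-1}$ comes within a bounded
distance of every point $(t,0)\in\R\times V$. Each non-archimedean absolute
value is bounded on this group.

(c) As $\beta$ is a root of an integer polynomial with non-zero constant
term, $\beta\Lambda$ contains a non-zero integer. Factorizing this integer,
we see that it is enough to show that $\Lambda/\ell\Lambda$ is finite for
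each prime $\ell$. This holds since $\alpha$ is a root of an integer
polynomial that is non-zero modulo $\ell$.
\end{proof}

Finally, we record a well-known fact about the oscillation of power sums.

\begin{lemma}\label{l_osc}
Let $\lambda_1,\ldots,\lambda_r$ be complex numbers of modulus greater than
$1$, none of which is a positive real. If the sequence
$u_k=\sum_i a_i\lambda_i^k$, $k\ge0$, is real and bounded above, then it is
identically zero.
\end{lemma}

\begin{proof}
If not, then after collecting terms we may assume that the $\lambda_i$ are
distinct, the $a_i$ are non-zero, and $r\ge1$. Let $\rho=\max|\lambda_i|$ and
$h_k=u_k/\rho^k$. The sequence $h_k$ is bounded, and $\limsup h_k\le0$. As no
$\lambda_i$ equals $\rho$, the Ces\`aro means of $h_k$ tend to $0$. Hence so
do those of $|h_k|$ and of $|h_k|^2$. But expanding the square shows that
the last of these tend to $\sum_{|\lambda_i|=\rho}|a_i|^2>0$.
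\end{proof}

\section{Self-duality}\label{sec_dual}

A {\em network} $N$ is a finite plane graph with two distinct
{\em terminals} $s$ and $t$ on its outer face. The other vertices are sites,
open independently with probability $p$. The {\em reliability} $R_N(p)$ is
the probability that $s$ and $t$ are joined by a path all of whose interior
vertices are open. It is a polynomial in $p$ with integer coefficients. We
allow the two terminals alone, with $R_N=0$, and the single edge $st$, with
$R_N=1$.

A network is {\em proper} if it has at least one site, every site lies on a
path from $s$ to $t$, and $s$ and $t$ are not adjacent. If $0<R_N(p)<1$ for
some $p$, then deleting the sites that lie on no such path makes $N$ proper
without changing $R_N$.

To {\em eliminate} a vertex of a graph is to delete it and join its
neighbours to each other. As far as connections between the remaining sites
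are concerned, this is the same as declaring the vertex to be always open.

Given proper networks $N_1$ and $N_2$, replace each horizontal edge of
$\Z^2$ by a copy of $N_1$ and each vertical edge by a copy of $N_2$, in a
translation-invariant way, and then eliminate the vertices of $\Z^2$. The
result is a lattice $G(N_1,N_2)$, which we say is of {\em square type}.

A {\em cell} is a finite connected plane graph, all of whose vertices are
sites, with three marked sites on its outer face; these need not be distinct.
Place a translate of the cell (reflected, if necessary) in each
upward-pointing face of the triangular lattice, join the three marked sites
to the three corners, one to each, and discard the edges of the triangular
lattice. Each corner now has degree $3$, so eliminating the corners preserves
planarity. We say that the resulting planar lattice is of {\em triangle
type}. For example, a cell with one site gives the triangular lattice itself.

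If $\cA$ and $\cB$ are as in \eqref{dual}, then
\[
 F(p)=\Pr_p(\cA)+\Pr_p(\cB)-1
\]
is an integer polynomial with $F(0)=-1$ and $F(1)=1$. It is non-decreasing
on $[0,1]$, and so, being a non-constant polynomial, strictly increasing
there. In particular, a duality equation has exactly one root in $[0,1]$.

\begin{lemma}\label{l_solve}
The critical probability of $G(N_1,N_2)$ is the root of the duality equation
$R_{N_1}(p)+R_{N_2}(p)=1$. The critical probability of a lattice of triangle
type is the root of the duality equation in which $\cA$ is the event that a
given cell joins all three of its corners, and $\cB$ the event that it joins
at least two.
\end{lemma}

\begin{proof}
Regard the eliminated vertices as present and always open. In the first case,
call an edge of $\Z^2$ open if the network replacing it joins its terminals.
These events are independent, with probabilities $R_{N_1}(p)$ and
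$R_{N_2}(p)$. As the networks are finite, $G(N_1,N_2)$ has an infinite open
cluster exactly when $\Z^2$ does, and Theorem~\ref{th_K} applies. The second
case follows in the same way from Theorem~\ref{th_BR}, with
$p_{\rm all}=\Pr_p(\cA)$ and $p_{\rm none}=1-\Pr_p(\cB)$.
\end{proof}

Let us restate admissibility in terms of $\alpha$ itself. If
$u=\alpha/(1-\alpha)$, then $1/(1-\alpha)=1+u$ and $1/\alpha=1+1/u$. Hence
$\alpha$ is admissible if and only if $1/\alpha$ and $1/(1-\alpha)$ are
algebraic integers and no other conjugate of $\alpha$ lies in $[0,1]$.

\begin{lemma}\label{l_nec}
The root $\alpha$ of any duality equation is admissible.
\end{lemma}

\begin{proof}
Every conjugate of $\alpha$ is a zero of $F$, and $F$ has only one zero in
$[0,1]$. Also, $\alpha$ and $1-\alpha$ are zeros of the integer polynomials
$F(x)$ and $F(1-x)$, whose constant terms are $\pm1$. Reversing the order of
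the coefficients shows that their reciprocals are algebraic integers.
\end{proof}

\section{Adding probabilities}\label{sec_add}

In this section and the next two, $\alpha$ is a fixed admissible number, and
we use the notation of Section~\ref{sec_prelim}. We write
\[
 p=\alpha,\qquad q=1-\alpha,\qquad w=pq .
\]
Multiplying a monic equation for $1/p$ by a suitable power of $p$ shows that
$1/p\in\Lambda$. Similarly $1/q\in\Lambda$, so $p$, $q$ and $w$ are units of
the ring $\Lambda$. The set we wish to determine is
\[
 S=\{R_N(\alpha):N\hbox{ is a network}\}\subset\Lambda\cap[0,1].
\]

\begin{lemma}\label{l_ops}
We have $0,1\in S$. If $x,y\in S$, then each of
\[
 pxy,\qquad 1-(1-x)(1-y),\qquad p^2+w(x+y)
\]
is in $S$.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be disjoint networks with reliabilities $x$ and $y$. For the
first two values, place them in series, turning the common terminal into a
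site, or in parallel.

For the third, take a path $s\,a\,b\,t$, where $a$ and $b$ are sites. Attach
$X$ between $a$ and $t$, above the path, and $Y$ between $s$ and $b$, below
it. This is a plane graph with $s$ and $t$ on the outer face. If $a$ and $b$
are both open then the terminals are joined, and if both are closed then
they are not. If only $a$ is open, they are joined exactly when $X$ connects
$a$ to $t$. If only $b$ is open, they are joined exactly when $Y$ connects
$s$ to $b$. The reliability is thus $p^2+pqx+pqy$.
\end{proof}

What matters about the third network is that $X$ and $Y$ are never relevant
at the same time, so there is no term in $xy$. Using it at each node of a
binary tree of depth $d$, we see by induction that
\begin{equation}\label{tree}
 c_d+w^d(x_1+\cdots+x_{2^d})\in S\qquad\hbox{whenever }x_1,\ldots,x_{2^d}\in S,
\end{equation}
where $c_d=p^2\sum_{i=0}^{d-1}(2w)^i$. As $2w\le1/2$, the sequence $c_d$
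converges, with limit $c_\infty=p^2/(p^2+q^2)\in(0,1)$.

Let $T=\{px:x\in S\}$. By the first operation in Lemma~\ref{l_ops}, we have
$p\in T\subset S$, the set $T$ is closed under multiplication, and $xy\in S$
whenever $x\in T$ and $y\in S$.

We shall expand numbers in powers of a base $\beta$ that is small as a real
number, but large in every other relevant sense. The next lemma provides
such a base; it is the only place where we use the hypothesis on the
conjugates of $\alpha$. Its first step uses parallel copies of a path, as in
Sokal's work~\cite{Sokal} on chromatic roots, and its second is modelled on
the usual proof of the weak approximation theorem for absolute values.

\begin{lemma}\label{l_base}
There is a $\beta\in T$ with $0<\beta\le1/4$ such that $|\beta|_v\ge2$ for
every $v\in\Sigma$.
\end{lemma}

\begin{proof}
We first find, for a single $v\in\Sigma$, an $x\in T$ with $|x|_v>1$. If
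$|p|_v>1$, take $x=p$. Otherwise $v$ comes from an embedding $\sigma$ with
$|\sigma(p)|\le1$. As $\sigma(p)\notin[0,1]$, this number is negative or not
real, so for some $k\ge1$ the real part of $\sigma(p)^k$ is negative. Then
$|1-p^k|_v>1$. By Lemma~\ref{l_ops} the number
$x=p\bigl(1-(1-p^k)^m\bigr)$ is in $T$, and $|x|_v>1$ for large $m$.

Now suppose that $\Sigma'\subset\Sigma$, and that $x,y\in T$ satisfy
$\max\{|x|_v,|y|_v\}>1$ for all $v\in\Sigma'$. For each such $v$, the
equation $|x|_v=|y|_v^k$ has at most one solution $k\ge1$. Choose a positive
integer $k$ solving none of these equations. Then $|x^m+y^{km}|_v\to\infty$
as $m\to\infty$, for every $v\in\Sigma'$. So, for large $m$, the element
\[
 p\bigl(p^2+w(x^m+y^{km})\bigr)
\]
of $T$ has absolute value greater than $1$ at every $v\in\Sigma'$.

By induction, some $x\in T$ has $|x|_v>1$ for all $v\in\Sigma$. Since
$0<x\le p<1$, a high enough power of $x$ will do for $\beta$.
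\end{proof}

\section{Writing numbers as short sums}\label{sec_sums}

In view of \eqref{tree}, we should like to write a given element of
$\Lambda$ as a sum of few elements of $S$. We cannot subtract, so we must
first rule out any obstruction coming from the signs of the conjugates.
From now on, $\beta$ is as in Lemma~\ref{l_base}.

\begin{lemma}\label{l_cone}
Every vector in $V$ is a non-negative linear combination of finitely many
vectors $\hat x$ with $x\in S$.
\end{lemma}

\begin{proof}
These combinations form a convex cone. If it is not all of $V$, then there
is a non-zero linear functional on $V$ that is non-negative on it. Write
$\ell(z)$ for the value of this functional at $\hat z$. Thus
$\ell(z)=\sum_\sigma a_\sigma\sigma(z)$ for some constants $a_\sigma$, where
$\sigma$ runs over the embeddings other than the identity, and $\ell\ge0$ on
$S$.

Choose $m\ge2$ divisible by the order of $\sigma(\beta)/|\sigma(\beta)|$
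whenever this is a root of unity, and set $\gamma=1-\beta^m$. Each
$\sigma(\beta)^m$ has modulus at least $4$, and is either positive or not
real. So each $\sigma(\gamma)$ has modulus at least $3$, and is not a
positive real.

Placing networks in parallel, we have $1-q^j\gamma^k\in S$ for all
$j,k\ge0$. Hence $\ell(q^j\gamma^k)\le\ell(1)$. For fixed $j$, apply
Lemma~\ref{l_osc} to the sequence
\[
 u_k=\ell(q^j\gamma^k)=\sum_\sigma a_\sigma\sigma(q)^j\sigma(\gamma)^k .
\]
We find that $\ell(q^j)=u_0=0$. The powers of $q$ span $K$ over $\Q$, so
their images span $V$, and the functional is zero, a contradiction.
\end{proof}

A standard rounding argument now turns real combinations into integer ones.

\begin{lemma}\label{l_large}
For every $B>0$, all sufficiently large elements of $\Lambda_B$ are finite
sums of elements of $S$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l_nt}(a), there is an $r\ge n-1$ such that $\Lambda_B$ lies in
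the additive group generated by $1,p,\ldots,p^r$. By Lemma~\ref{l_cone}, we
may extend this list to a list $x_1,\ldots,x_k$ of positive elements of $S$
such that every vector in $V$ is a non-negative combination of the
$\hat x_i$. Let $\Gamma$ be the additive group generated by the $x_i$.

Writing $-\sum\hat x_i$ as a non-negative combination of the $\hat x_i$, we
obtain a vanishing combination of them with all coefficients positive.
As the $x_i$ are positive, after rescaling we have
\[
 (1,0)=\sum_i a_i\,\iota(x_i),\qquad\hbox{with every }a_i>0 .
\]
Let $z\in\Lambda_B$; the implicit constants below do not depend on $z$. The
vectors $\iota(x_i)$ span $\R\times V$, and $\hat z$ is bounded, so
\[
 \iota(z)=z\,(1,0)+(0,\hat z)=\sum_i t_i\,\iota(x_i)
\]
for some real numbers $t_i=a_iz+O(1)$. The remainder
$e=z-\sum\lfloor t_i\rfloor x_i$ lies in $\Gamma$, and $\iota(e)$ is
bounded. As $\iota(\Gamma)$ is discrete, there are only finitely many
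possibilities for $e$, so $e$ is an integer combination of the $x_i$ with
bounded coefficients. Thus $z=\sum m_ix_i$ for some integers
$m_i=a_iz+O(1)$, and these are all positive if $z$ is large enough.
\end{proof}

Lemma~\ref{l_large} gives no bound on the number of terms as $B$ grows. We
shall use it only once, to obtain a finite set of digits for expansions in
base $\beta$.

\begin{lemma}\label{l_short}
There are constants $L,C>0$, depending only on $\alpha$, such that every
$z\in\Lambda\cap[L,2L]$ is a sum of at most $C\log(2+\|z\|)$ elements of
$S$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l_nt}(c), there is a finite set $E$ of representatives of the
cosets of $\beta\Lambda$ in $\Lambda$. With $B_0$ as in Lemma~\ref{l_nt}(b),
put
\[
 B_1=\max_{e\in E}\|e\|+B_0\|\beta\|,\qquad B=B_1+1 .
\]
Using Lemma~\ref{l_large}, choose $L\ge B_0$ so that every element of
\[
 D=\Lambda_B\cap[L/2,2L]
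\]
is a sum of elements of $S$. By Lemma~\ref{l_nt}(a) the set $D$ is finite,
so there is a $C_0$ such that at most $C_0$ terms are needed in each case.

Let $z\in\Lambda\cap[L,2L]$, and write $z=e+\beta y$ with $e\in E$ and
$y\in\Lambda$. As $L\ge B_0$, there is an $h\in\Lambda_{B_0}$ such that
$z'=y-h$ lies in $[L,2L]$. Set $\delta=e+\beta h$, so that
\[
 z=\delta+\beta z'.
\]
Then $\|\delta\|\le B_1$. Also $0<\beta z'\le L/2$, so $\delta\in D$. Since
$|\beta|_v\ge2$ for every $v\in\Sigma$, we have
\[
 \|z'\|\le(\|z\|+B_1)/2 .
\]

Repeating this step $j$ times, we obtain
\[
 z=\delta_0+\beta\delta_1+\cdots+\beta^{j-1}\delta_{j-1}+\beta^jz_j,
\]
where $\delta_i\in D$, $z_j\in\Lambda\cap[L,2L]$ and
$\|z_j\|\le B_1+2^{-j}\|z\|$. Take $j=\lceil\log_2(2+\|z\|)\rceil$, so that
$z_j\in D$ as well. As $\beta\in T$, we have $\beta^ix\in S$ whenever
$x\in S$. Hence $z$ is a sum of at most $C_0(j+1)$ elements of $S$.
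\end{proof}

\section{Obtaining every probability exactly}\label{sec_exact}

Besides the adding network, we shall use the two maps
\[
 g_0(x)=px,\qquad g_1(x)=p+qx .
\]
By Lemma~\ref{l_ops} they send $S$ into itself. As $p$ and $q$ are units,
they are bijections of $\Lambda$. They map $[0,1]$ onto $[0,p]$ and $[p,1]$.
So, as $g$ runs over the compositions of $m$ of these maps, the intervals
$g([0,1])$ cover $[0,1]$, and each has length at most $\mu^m$, where
$\mu=\max\{p,q\}<1$.

With $A=1+\|p\|+\|q\|$, we have $1+\|g_i(x)\|\le A(1+\|x\|)$. Considering
the points $g(0)$, we see that for every real $t\in[0,1]$ and every $m$,
\begin{equation}\label{approx}
 \hbox{there is an $x\in S$ with }|x-t|\le\mu^m\hbox{ and }\|x\|\le A^m .
\end{equation}
The next lemma shows that the error in such an approximation can be
cancelled exactly.

\begin{lemma}\label{l_two}
Every $u\in\Lambda$ with $c_\infty<u<c_\infty+1$ is a sum of two elements of
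$S$.
\end{lemma}

\begin{proof}
Fix $u$, let $L$ be as in Lemma~\ref{l_short}, and let $d$ be large. The
implicit constants below depend only on $\alpha$ and $u$. The number
\[
 t=u-c_d-3Lw^d/2
\]
tends to $u-c_\infty$ as $d\to\infty$, so we may assume that $t\in[0,1]$.
Choose $m=O(d)$ with $\mu^m\le Lw^d/2$, let $x\in S$ be given by
\eqref{approx}, and set
\[
 z=w^{-d}(u-x-c_d)=3L/2+w^{-d}(t-x).
\]
Then $z\in[L,2L]$, and $z\in\Lambda$ since $w$ is a unit. Furthermore,
\[
 \|z\|\le\|w^{-1}\|^d\bigl(\|u\|+A^m+\|c_d\|\bigr)\le e^{O(d)} .
\]
By Lemma~\ref{l_short}, $z$ is a sum of $O(d)$ elements of $S$. If $d$ is
large enough then, adding zeros, we may write $z$ as a sum of exactly $2^d$
elements of $S$. Now \eqref{tree} shows that $u-x=c_d+w^dz\in S$.
\end{proof}

\begin{theorem}\label{th_exact}
Let $\alpha$ be admissible. For every $z\in\Z[\alpha]\cap[0,1]$ there is a
network $N$ with $R_N(\alpha)=z$.
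\end{theorem}

\begin{proof}
Call an open interval $J\subset(0,1)$ {\em full} if
$\Lambda\cap J\subset S$, and let $U$ be the union of the full intervals.
Since $0,1\in S$, our task is to show that $U=(0,1)$.

The map $u\mapsto p^2+wu$ is a bijection of $\Lambda$, and by
Lemma~\ref{l_ops} it sends any sum of two elements of $S$ into $S$. Hence,
by Lemma~\ref{l_two}, the image of $(c_\infty,c_\infty+1)$ under this map is
full, and $U$ is not empty. The maps $g_0$ and $g_1$ send full intervals to
full intervals. Thus $U$ meets each of the intervals $g([0,1])$ considered
above, so $U$ is open and dense in $(0,1)$.

Now let $u$ be any element of $\Lambda\cap(0,2)$. The sets $U$ and $u-U$ are
open, and both are dense in the non-empty interval $(0,1)\cap(u-1,u)$, so
they intersect. The group $\Lambda$ contains the powers of $p$ and is
therefore dense in $\R$, so there is an $x\in\Lambda$ with $x\in U$ and
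$u-x\in U$. Thus $u$ is a sum of two elements of $S$. It follows as before
that
\[
 J=(p^2,\,p^2+2w)=(p^2,\,1-q^2)
\]
is full.

The right-hand end of $g_0(J)$ is $p^2(1+q)>p^2$, so $g_0(J)$ overlaps $J$.
Hence the intervals $J,g_0(J),g_0(g_0(J)),\ldots$ cover $(0,1-q^2)$.
Similarly, the left-hand end of $g_1(J)$ is $1-q^2(1+p)<1-q^2$, so the
images of $J$ under the iterates of $g_1$ cover $(p^2,1)$. Therefore
$U=(0,1)$.
\end{proof}

\section{Two ways of building a lattice}\label{sec_lattices}

From here on, $p$ is a variable again. In our first construction, a single
network turns the probability $\alpha$ into its complement.

\begin{proof}[Proof of Theorem~\ref{th_main}]
Lemma~\ref{l_solve} shows that (iii) implies (i), and Lemma~\ref{l_nec} that
(i) implies (ii). Suppose that $\alpha$ is admissible. By
Theorem~\ref{th_exact} there is a network $N_2$ with
$R_{N_2}(\alpha)=1-\alpha$, and we may take it to be proper. Let $N_1$ be a
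path with one site, so $R_{N_1}(p)=p$. Then $\alpha$ is the root of
$R_{N_1}(p)+R_{N_2}(p)=1$, and by Lemma~\ref{l_solve} we have
$p_c(G(N_1,N_2))=\alpha$.
\end{proof}

Eliminating the vertices of $\Z^2$ creates crossing edges. Our second
construction avoids these, at the cost of restricting the range of $\alpha$.

\begin{proof}[Proof of Theorem~\ref{th_planar}]
Let $\alpha$ be the critical probability of a lattice of triangle type, and
let $\cA$ and $\cB$ be as in Lemma~\ref{l_solve}. Then
$\Pr_\alpha(\cA)+\Pr_\alpha(\cB)=1$, and $\alpha$ is admissible by
Lemma~\ref{l_nec}. If the three marked sites coincide, then $\alpha=1/2$. If
exactly two coincide, then $\Pr_\alpha(\cA)\le\alpha^2$ and
$\Pr_\alpha(\cB)=\alpha$. If they are distinct, then $\cA$ requires all
three to be open and $\cB$ at least two, so
\[
 \Pr_\alpha(\cA)+\Pr_\alpha(\cB)\le\alpha^3+(3\alpha^2-2\alpha^3)
 =\alpha^2+\alpha-\alpha(1-\alpha)^2 .
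\]
In the last two cases $\alpha^2+\alpha\ge1$, that is,
$\alpha\ge(\sqrt5-1)/2$.

Conversely, the cell with one site gives $1/2$. Let
$\alpha\ge(\sqrt5-1)/2$ be admissible. Then $(1-\alpha)/\alpha^2$ lies in
$(0,1]$, and in $\Z[\alpha]$, since $1/\alpha\in\Z[\alpha]$. By
Theorem~\ref{th_exact} there is a network $N$, which we may take to be
connected, with $R_N(\alpha)=(1-\alpha)/\alpha^2$. Make $N$ into a cell by
regarding $s$ and $t$ as sites, and taking $s$, $s$ and $t$ as the three
marked sites. For this cell,
\[
 \Pr_p(\cA)+\Pr_p(\cB)=p^2R_N(p)+p,
\]
which equals $1$ at $p=\alpha$. By Lemma~\ref{l_solve}, the corresponding
planar lattice has critical probability $\alpha$.
\end{proof}

In low degree, the admissible numbers are easily listed.

\begin{corollary}\label{c_quad}
The only rational number satisfying the conditions of Theorem~\ref{th_main}
is $1/2$. The quadratic irrationals satisfying them are the numbers
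$u/(1+u)$ with $u=(k+\sqrt{k^2+4})/2$, where $k$ is a non-zero integer. In
particular, a real quadratic field contains such a number if and only if it
has a unit of norm $-1$.
\end{corollary}

\begin{proof}
The only positive rational unit is $1$. A positive quadratic unit has a
negative conjugate exactly when its norm is $-1$, that is, when it satisfies
$u^2-ku-1=0$ for some integer $k\ne0$.
\end{proof}

The cases $k=1$ and $k=2$ give Scullard's values $(\sqrt5-1)/2$ and
$1/\sqrt2$. The case $k=3$ gives a planar lattice with critical probability
$(1+\sqrt{13})/6$. On the other hand, $\Q(\sqrt3)$ has no unit of norm $-1$,
so duality yields no irrational value in this field.

The events in a duality equation need have nothing to do with the plane.
Taking $\cA=\cB$ in Theorem~\ref{th_main} gives the following.

\begin{corollary}\label{c_any}
Let $\cA$ be any increasing event depending on finitely many sites, and
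suppose that $\Pr_\alpha(\cA)=1/2$. Then $\alpha$ is the critical
probability of a lattice of square type.
\end{corollary}

In the same way, the root of any critical polynomial is the exact threshold
of some lattice, even when it is only an approximation for the lattice from
which it was computed. Scullard and Jacobsen~\cite{SJ} noticed one instance
of this, in which an estimate for site percolation on the hexagonal lattice
is the exact value for one of Scullard's lattices.

\section{Extensions}

Theorem~\ref{th_exact} applies beyond the two families considered here. If
$\alpha$ is admissible, then any independent bond percolation model whose
edge probabilities lie in $\Z[\alpha]$, in any dimension, can be reproduced
exactly by substituting networks for its edges, with every site of these
networks open with probability $\alpha$. The hypothesis on $\alpha$ cannot
be weakened: by Lemma~\ref{l_nec}, it is already needed to obtain the single
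value $1-\alpha$.

Three questions remain open. First, we do not know which admissible numbers
are thresholds for {\em bond} percolation on planar lattices. The necessary
condition of Lemma~\ref{l_nec} applies to all those found by duality, but our
adding network makes essential use of sites. Second, we do not know whether
the admissible numbers between $1/2$ and $(\sqrt5-1)/2$ are site thresholds
of planar lattices; by Theorem~\ref{th_planar}, such lattices could not be
of triangle type. Finally, is there a lattice whose critical probability is
rational but not $1/2$ or, more generally, algebraic but not admissible? By
Theorem~\ref{th_main}, no duality equation could identify such a value.

\end{document}
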